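# Iterated sumsets in dense sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $t\ge 3$ and $0<\delta<1$ and large $n$, we show that every $S\subseteq[n]$ with $|S|\ge\delta n$ contains a sumset $A_1+\dots+A_t$ with
$$\min_i|A_i|\ge(\log n)^{1.02/(t-1)}.$$
Thus the exponent $1/(t-1)$ of Hernández and Hetzel, which Dahia, Marciano and Souza showed to be optimal for $t=2$, is not optimal for any $t\ge3$. In the other direction, at density $\exp(-(\log n)^a)$ we show that the true exponent has order $1/t$ for every $0<a<1$. For $a>1/2$ we determine the guaranteed size of the summands up to an absolute constant factor.

## 1. Introduction

Moreira, Richter and Robertson [16] confirmed a conjecture of Erdős by finding a sum of two infinite sets inside every set of positive upper density. Kra, Moreira, Richter and Robertson [14] extended this to any number of summands, and in [15] they asked for finite, quantitative versions.

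Let $\phi_t(\delta,n)$ be the largest $k$ such that every $S\subseteq[n]=\{1,\dots,n\}$ with $|S|\ge\delta n$ contains $A_1+\dots+A_t$ for some sets $A_i\subseteq\mathbb Z$ of size at least $k$. For fixed $t$ and $\delta$, Hernández and Hetzel [12] proved that
$$\phi_t(\delta,n)\ge(1-o(1))\left(\frac{\log n}{\log(1/\delta)}\right)^{1/(t-1)}.\tag{1.1}$$
Dahia, Marciano and Souza [7] then showed that (1.1) is sharp up to a factor of $3$ when $t=2$, which settled [15, Conjecture 4.10].

One might expect (1.1) to give the right order for every $t$. By a theorem of Erdős [9], dense $t$-uniform hypergraphs contain complete $t$-partite subhypergraphs with parts of order $(\log n)^{1/(t-1)}$, and random hypergraphs show that this is optimal. The result of [7] says that additive structure gains at most a constant factor when $t=2$. Our main result is that it gains a power of $\log n$ for every larger $t$.

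**Theorem 1.1.** *For every $t\ge3$ and $0<\delta<1$, and all sufficiently large $n$,*
$$\phi_t(\delta,n)\ge(\log n)^{1.02/(t-1)}.$$

Upper bounds also behave differently for $t\ge3$. A random set of density $\delta$ contains arithmetic progressions of length about $\log n/\log(1/\delta)$. It therefore contains $t$-fold sumsets whose summands are only a factor of $t$ smaller than this. For slightly sparser sets we can do much better.

**Theorem 1.2.** *Let $b\ge2$ be an integer and let $q=2^{b-1}-1$. There is $C_b>0$ such that, for all sufficiently large $n$, all $t>q^2$ and all $n^{-1/2}\le\delta\le\exp(-C_b(\log n)^{1/b})$,*
$$\phi_t(\delta,n)\le\left(\frac{3t\log n}{\log(1/\delta)}\right)^{q^2/(t-q^2)}.$$

Theorem 1.1 is a special case of the following bound, which is uniform in $t$ and $\delta$.

**Theorem 1.3.** *There is an absolute constant $c>0$ such that the following holds for all sufficiently large $n$. If $t\ge3$, $0<\delta<1$ and $\ell=\log(16/\delta)$, then*
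$$\phi_t(\delta,n)\ge c\left(\frac{\log n}{\ell}\cdot\max\Big\{1,\frac{(\log n)^{1/12}}{\ell}\Big\}^{1/4}\right)^{1/(t-1)}.$$

Together, Theorems 1.2 and 1.3 show that the behaviour of $\phi_t$ changes as the density grows.

**Corollary 1.4.** *Fix $t\ge3$ and $0\le a<1$. Let $\delta=\exp(-(\log n)^a)$, with $n$ sufficiently large.*

1. *If $a>1/2$, then $\phi_t(\delta,n)=\Theta\big((\log n)^{(1-a)/(t-1)}\big)$, with absolute implied constants.*
2. *If $a>0$, then $(\log n)^{(1-a)/t}\le\phi_t(\delta,n)\le(\log n)^{C/t}$, where $C$ depends only on $a$.*
3. *If $a<1/12$, then $\phi_t(\delta,n)=\Omega\big((\log n)^{(1-a+\varepsilon)/(t-1)}\big)$, where $\varepsilon=(1-12a)/48>0$.*

We do not determine the exponent at constant density, and we do not settle whether $\phi_2(\delta,n)/\log n$ converges [15, Question 4.11].

The gain in Theorem 1.3 comes from the identity $\{0,v\}+\{0,v\}=\{0,v,2v\}$. Passing from $S$ to $S\cap(S-v)$, as in Szemerédi's cube lemma [20], doubles one summand and roughly doubles $\log(1/\delta)$. Repeating this gives the order in (1.1). Suppose instead that $S\cap(S-v)\cap(S-2v)$ has density about $\delta^3$. Passing to this set doubles two summands but only triples $\log(1/\delta)$, a gain of $4/3$.

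Green [11] proved that such popular differences $v$ exist, and Fox and Pham [10] iterated his theorem to find multidimensional progressions. Their bounds are of tower type, while we need order $\log\log n$ iterations. We therefore ask only that $v$ be popular inside a Bohr set, and we stay inside that Bohr set afterwards. The method of Kelley and Meka [13] gives this local statement with good bounds. The ranks paid at successive steps add, and the cost of localizing never enters the relative density.

For Theorem 1.2 we take a random subset of a progression-free set. Cilleruelo and Tesoro [4] used Behrend's set in this way for summands of fixed size, and the case $b=2$ is essentially their construction. For denser sets we need a lower bound on the size of a sumset with no long progression.

Section 2 proves that bound and Theorem 1.2. Section 3 finds popular differences inside Bohr sets, and Section 4 iterates this to prove the remaining results. Section 5 discusses what is left open.

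## 2. A sumset without long progressions is large

This section rests on the following inequality. Its pigeonhole step is in the spirit of Croot, Ruzsa and Schoen [5]. For summands of size two, exponential growth was already known; see [8]. All progressions below have non-zero difference.

**Lemma 2.1.** *Let $q\ge1$, and let $A_1,\dots,A_t\subseteq\mathbb Z$ be finite and non-empty. If $A_1+\dots+A_t$ contains no arithmetic progression of length $q+2$, then*
$$|A_1+\dots+A_t|\ge\big(|A_1|\cdots|A_t|\big)^{1/q^2}.$$

*Proof.* We place the sets one at a time into $q$ classes. Let $Y_j$ be the sum of the sets currently in class $j$, with $Y_j=\{0\}$ for an empty class. Let $A$ be the next set. We claim that the map
$$A\times Y_1\times\dots\times Y_q\to(A+Y_1)\times\dots\times(A+Y_q),\qquad(a,y_1,\dots,y_q)\mapsto(a+y_1,\dots,a+y_q)$$
is injective.

A collision would give $d=a-a'\ne0$ with $y_j'-y_j=d$ for every $j$. Each of the $q+1$ sets $A,Y_1,\dots,Y_q$ would then contain a translate of $\{0,d\}$. Their sum would contain a progression of length $q+2$, and so would $A_1+\dots+A_t$. This proves the claim.

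Hence $|A+Y_j|\ge|A|^{1/q}|Y_j|$ for some $j$, and we place $A$ in that class. At the end we have $\prod_j|Y_j|\ge\prod_i|A_i|^{1/q}$. The lemma follows because the full sumset contains a translate of every $Y_j$. ∎

**Corollary 2.2.** *Let $n$ be sufficiently large, $t>q^2$ and $n^{-1/2}\le\delta<1$. Suppose that some $R\subseteq[n]$ with $|R|\ge2\sqrt\delta\,n$ has no progression of length $q+2$. Then*
$$\phi_t(\delta,n)\le\left(\frac{3t\log n}{\log(1/\delta)}\right)^{q^2/(t-q^2)}.$$

*Proof.* Keep each element of $R$ independently with probability $\sqrt\delta$, and call the resulting set $S$. By Chernoff's inequality, $|S|\ge\delta n$ with probability $1-o(1)$.

Let $k$ be an integer larger than the claimed bound. Consider $k$-element sets $A_1,\dots,A_t$ whose sum lies in $R$. Without changing the sum, we may translate them so that $\min A_i=0$ for $i<t$. This leaves at most $n^{tk}$ choices. By Lemma 2.1, each such sum lies in $S$ with probability at most
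$$\exp\Big(-\tfrac12k^{t/q^2}\log(1/\delta)\Big)\le n^{-3tk/2}.$$
So with probability $1-o(1)$ none of them lies in $S$. ∎

*Proof of Theorem 1.2.* By Behrend [1] for $b=2$, and Rankin [18] in general, some $R\subseteq[n]$ of size at least $n\exp(-O_b((\log n)^{1/b}))$ has no progression of length $2^{b-1}+1=q+2$. If $C_b$ is large enough, then $|R|\ge2\sqrt\delta\,n$, and Corollary 2.2 applies. ∎

## 3. Popular differences inside a Bohr set

In this section $G=\mathbb Z/p\mathbb Z$ for an odd prime $p$. All implied constants here and in Section 4 are absolute. We call $E\subseteq G$ *$\alpha$-dense on $B$* if $|E\cap(x+B)|\ge\alpha|B|$ for some $x\in G$. Our aim is the following statement; the terminology for Bohr sets is recalled after it.

**Proposition 3.1.** *Let $B$ be a regular Bohr set of rank $d$ and radius $\rho$. Let $\Lambda\ge2$ and $\alpha\ge e^{-\Lambda}$, and suppose that $E$ is $\alpha$-dense on $B$. Then there is a regular Bohr set $B'$, of rank at most $d+O(\Lambda^9)$ and radius at least $\rho\exp(-O(\Lambda^3+\Lambda\log d))$, with the following property:*

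$(\ast)$ *for at least $\alpha^3|B'|/10$ elements $v\in G$, the set $E\cap(E-v)\cap(E-2v)$ is $(\alpha^3/10)$-dense on $B'$.*

For a set $\Gamma$ of $d\ge1$ characters of $G$, the Bohr set of rank $d$ and radius $\rho$ is
$$B=\{x\in G:|\gamma(x)-1|\le\rho\text{ for all }\gamma\in\Gamma\}.$$
Its dilate $B_\tau$ has the same characters and radius $\tau\rho$. Bohr sets are symmetric, and $B_\tau+B_{\tau'}\subseteq B_{\tau+\tau'}$. We call $B$ *regular* if
$$\big|\,|B_{1+\tau}|-|B|\,\big|\le12d|\tau||B|\qquad\text{whenever }|\tau|\le1/(12d).$$

We use two standard facts (see [19, Section 4]). First, $|B|\ge(\rho/2\pi)^dp$ when $\rho\le2$. Second, $B_\tau$ is regular for some $\tau\in[1/2,1]$.

If $B$ is regular, $0<\tau\le1/(12d)$ and $z\in B_\tau$, then the definition gives
$$|B\setminus(B+z)|\le12d\tau|B|\qquad\text{and}\qquad|B+B_\tau|\le|B_{1+\tau}|\le2|B|.\tag{3.1}$$

We also need Croot–Sisask almost-periodicity [6], in the following special case of a theorem of Schoen and Sisask.

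**Theorem 3.2** ([19, Theorem 5.4]). *Let $0<\varepsilon<1$, and let $X,Y,T\subseteq G$ be non-empty with $\eta:=|X|/|T|\le1$. Let $D$ be a regular Bohr set of rank $d$ and radius $\rho$ with $|Y+D|\le K|Y|$. Then there is a regular Bohr set $B'$ of rank at most $d+d'$ and radius at least $\rho\varepsilon\eta^{1/2}/(d^2d')$, where*
$$d'=O\big(\varepsilon^{-2}\log^2(2/\varepsilon\eta)\log(2/\eta)\log(2K)\big),$$
*such that, for independent uniform $x\in X$ and $y\in Y$ and every $u\in B'$,*
$$\big|\mathbb P(x-y+u\in T)-\mathbb P(x-y\in T)\big|\le\varepsilon.$$

Proposition 3.1 will follow by iterating the next lemma. Its proof is the argument of Kelley and Meka [13], in the Bohr set form of Bloom and Sisask [2]. We give it in full because we need to know that the midpoints of the progressions lie in a Bohr set on which they are dense.

**Lemma 3.3.** *Under the hypotheses of Proposition 3.1, there is a regular Bohr set $B'$, of rank at most $d+O(\Lambda^8)$ and radius at least $\rho\exp(-O(\Lambda^2+\log d))$, such that either $E$ is $1.02\alpha$-dense on $B'$, or $(\ast)$ holds.*

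*Proof.* Put $\kappa=10^{-4}\alpha/d$. A *narrowing* of a Bohr set $D$ will mean a regular dilate $D_\tau$ with $\kappa/2\le\tau\le\kappa$.

**Step 1: two scales.** We start with a device of Bourgain [3]. Let $B^1$ be a narrowing of $B$, and let $B^2$ be a narrowing of $B^1$. Choose $x$ uniformly from a translate of $B$ on which $E$ has density at least $\alpha$. By (3.1), we have $\mathbb P(x+z\in E)\ge0.99\alpha$ for every $z\in B^1$.

After translating $E$, we may therefore assume that
$$A=E\cap B^1\qquad\text{and}\qquad M=E\cap B^2$$
have relative densities $\alpha_1$ and $\alpha_2$ with $\alpha_1+\alpha_2\ge1.98\alpha$. If either density is at least $1.02\alpha$, we are done. So assume that $\alpha_1,\alpha_2\ge0.96\alpha$.

Set $N=\alpha_1^2|B^1|$ and $f=1_A-\alpha_11_{B^1}$, and define
$$\sigma(z)=\frac{|A\cap(z-A)|}{N},\qquad h(z)=\frac{|A\cap(A-z)|}{N},$$
$$F(z)=\frac1N\sum_xf(x)f(z-x),\qquad g(z)=\frac1N\sum_xf(x)f(x+z).$$

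Let $U=\{2m:m\in B^2\}$. Doubling is an automorphism of $G$, so $U$ is a regular Bohr set with the same rank and radius as $B^2$. Also $U\subseteq B^1_{2\kappa}$. Expanding $f$ and applying (3.1) gives
$$|F(z)-\sigma(z)+1|,\ \ |g(z)-h(z)+1|\le48d\kappa/\alpha_1\le0.01\qquad\text{for all }z\in U.\tag{3.2}$$

**Step 2: many progressions.** Suppose that $\mathbb E_{m\in M}\,\sigma(2m)\ge1/2$. Then the number of pairs $(m,v)$ with $m\in M$ and $m-v,\,m+v\in A$ is at least
$$\tfrac12\alpha_1^2\alpha_2|B^1||B^2|\ge0.4\,\alpha^3|B^1||B^2|.$$
Every such $v$ lies in $B^1+B^2$, which has at most $2|B^1|$ elements. Each $v$ occurs in at most $|B^2|$ pairs. Hence at least $0.2\,\alpha^3|B^1|$ values of $v$ occur in at least $\alpha^3|B^2|/10$ pairs each.

For such a $v$, the corresponding points $m-v$ lie in both $B^2-v$ and $E\cap(E-v)\cap(E-2v)$. Thus $(\ast)$ holds with $B'=B^2$.

We may now assume that $\mathbb E_{m\in M}\,\sigma(2m)<1/2$. By (3.2), this gives $\mathbb E_{m\in M}F(2m)\le-0.49$.

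**Step 3: a large moment.** Let $r=2\lceil10\Lambda\rceil$. Since $r$ is even, Jensen's inequality gives
$$\mathbb E_{z\in U}F(z)^r\ge\alpha_2\cdot0.49^r\ge2\cdot0.4^r.$$

Let $V$ be a narrowing of $U$, and let $W$ be a narrowing of $V$. Let $Z$ be the sum of two uniform elements of $V$ and two uniform elements of $W$, all independent. Then $Z\in U_{4\kappa}\subseteq U$. If $z_0$ is uniform in $U_{1+4\kappa}$ and independent of $Z$, then $z_0+Z$ takes each value in $U$ with probability $1/|U_{1+4\kappa}|\ge1/(2|U|)$. So some fixed $z_0$ satisfies $\mathbb E\,F(z_0+Z)^r\ge0.4^r$.

If $F=\sum_\gamma c_\gamma\gamma$ is the Fourier expansion of $F$, then $g=\sum_\gamma|c_\gamma|\gamma$. Moreover $\mathbb E\,\gamma(Z)\ge0$ for every character $\gamma$, because $V$ and $W$ are symmetric. Expanding the powers, we obtain
$$\mathbb E\,g(Z)^r\ge\mathbb E\,F(z_0+Z)^r\ge0.4^r\qquad\text{and}\qquad\mathbb E\,g(Z)^{r+1}\ge0.$$
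Write $g_+=\max\{g,0\}$. As $r+1$ is odd,
$$\mathbb E\,g_+(Z)^{r+1}\ge\tfrac12\,\mathbb E|g(Z)|^{r+1}\ge\tfrac12\cdot0.4^{r+1}.$$

The AM–GM inequality gives $(0.99+\xi)^4\ge9\xi$ for $\xi\ge0$. By (3.2), it follows that $h^4\ge9g_+$ on $U$. With $s=4(r+1)$, we get
$$\mathbb E\,h(Z)^s\ge\tfrac12\cdot3.6^{r+1}\ge1.3^s.$$
Fixing one summand of $Z$ from $V$ and one from $W$, we find a translate $V^*$ of $V$ such that
$$\mathbb E_{x\in V^*,\,y\in W}\,h(x-y)^s\ge1.3^s.\tag{3.3}$$

**Step 4: sifting.** Choose $u_1,\dots,u_s$ independently and uniformly from $B^1+W$, a set of size at most $2|B^1|$. Put
$$X=V^*\cap\bigcap_{i=1}^s(A-u_i),\qquad Y=W\cap\bigcap_{i=1}^s(A-u_i).$$
Fix $x\in V^*$ and $y\in W$. Exactly $Nh(x-y)$ elements $u\in G$ satisfy $x+u,\,y+u\in A$, and all of them lie in $B^1+W$. Hence
$$\mathbb P(x\in X,\ y\in Y)=\big(\lambda h(x-y)\big)^s,\qquad\text{where }\lambda=\frac N{|B^1+W|}\ge\frac{\alpha_1^2}2.$$

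Let $Q$ count the pairs $(x,y)\in X\times Y$ with $h(x-y)<1.2$. By (3.3), and since $s\ge160$,
$$\mathbb E\big[|X||Y|-100Q\big]\ge(1.3^s-100\cdot1.2^s)\lambda^s|V||W|\ge\lambda^s|V||W|.$$
Fix an outcome with $|X||Y|-100Q\ge\lambda^s|V||W|$. Then $|X|\ge\lambda^s|V|$ and $|Y|\ge\lambda^s|W|$. Moreover, the set $T=\{z\in X-Y:h(z)\ge1.2\}$ satisfies
$$\mathbb P_{x\in X,\,y\in Y}(x-y\in T)\ge0.99.\tag{3.4}$$

We have $|T|\le|V+W|\le2|V|$. If $|X|>|T|$, keep only the $|T|$ elements $x\in X$ for which $|(x-Y)\cap T|$ is largest. This preserves (3.4). In either case, $\eta=|X|/|T|$ now lies in $[\lambda^s/2,1]$.

**Step 5: the increment.** Let $D$ be a narrowing of $W$. Its radius is at least $\rho(\kappa/2)^5$, and
$$|Y+D|\le2|W|\le2\lambda^{-s}|Y|.$$
Apply Theorem 3.2 with $\varepsilon=0.01$. Since $\log(\lambda^{-s})=O(\Lambda^2)$, the resulting Bohr set $B'$ has the required rank and radius. By (3.4), for independent uniform $x\in X$, $y\in Y$ and $u\in B'$,
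$$\mathbb E\,h(x-y+u)\ge0.98\cdot1.2>1.17.$$

Finally, $\alpha_1h(z)=\mathbb P_{a\in A}(a+z\in A)$ for every $z$. So for some $a$, $x$ and $y$, the set $A$ has density at least $1.17\alpha_1\ge1.02\alpha$ on $a+x-y+B'$. ∎

*Proof of Proposition 3.1.* Apply Lemma 3.3 repeatedly, keeping the same $\Lambda$. The density starts at $\alpha\ge e^{-\Lambda}$ and cannot exceed $1$. After $O(\Lambda)$ applications we therefore reach $(\ast)$ with some $\alpha'\ge\alpha$ in place of $\alpha$, and this implies $(\ast)$ for $\alpha$.

Every rank that occurs is at most $d+O(\Lambda^9)$. Each application therefore multiplies the radius by at least $\exp(-O(\Lambda^2+\log d))$, which gives the stated bound. ∎

## 4. Proofs of Theorem 1.3, Theorem 1.1 and Corollary 1.4

We apply Proposition 3.1 for as long as the Bohr set stays large, and then finish with the cube lemma argument.

*Proof of Theorem 1.3.* We may assume that $\ell\le\frac14\log n$, since otherwise the claimed bound is at most $1$ for small $c$. Let $S\subseteq[n]$ with $|S|\ge\delta n$. Take a prime $2n<p<4n$ and view $S$ as a subset of $G=\mathbb Z/p\mathbb Z$.

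Let $0<c_0\le1/4$ be a small absolute constant. Let $J\ge1$ be the largest integer with $3^J\ell\le c_0(\log n)^{1/12}$, or put $J=0$ if there is none. Let $H\ge0$ be the largest integer with
$$2^H3^J\ell\le\tfrac14\log n.\tag{4.1}$$

We will choose elements $v_1,\dots,v_J,w_1,\dots,w_H$ of $G$ in turn. At each stage, call an element *forbidden* if it is a combination of the earlier choices with coefficients in $\{-1,0,1\}$. There are at most $3^{J+H}\le(\log n)^2$ forbidden elements. By avoiding them, we ensure that the chosen elements have distinct subset sums.

**Choosing the $v_i$.** Put $\Lambda_i=3^i\ell$ and $\alpha_i=4e^{-\Lambda_i}$. Then $\Lambda_i\ge2$, $\alpha_0=\delta/4$ and $\alpha_i^3/10\ge\alpha_{i+1}$. We construct sets $E_i$ and regular Bohr sets $B^{(i)}$ such that $E_i$ is $\alpha_i$-dense on $B^{(i)}$. Start with $E_0=S$ and $B^{(0)}=G$, regarded as the Bohr set of radius $2$ of the trivial character.

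For $i<J$, apply Proposition 3.1 to $E_i$ and $B^{(i)}$, with parameters $\alpha_i$ and $\Lambda_i$, to obtain $B^{(i+1)}$. Since the $\Lambda_i$ grow geometrically, $B^{(i)}$ has rank $d_i=O(\Lambda_i^9)$ and radius at least $\exp(-O(\Lambda_i^3))$. If $c_0$ is small enough, then for $1\le i\le J$,
$$\big|B^{(i)}_{1/(12d_i)}\big|\ge p\exp\big(-O(\Lambda_i^{12})\big)\ge n^{3/4}.\tag{4.2}$$
For $i=0$ this dilate is all of $G$, so it also has at least $n^{3/4}$ elements.

By (4.1) and (4.2), property $(\ast)$ supplies at least $\alpha_{i+1}n^{3/4}\ge n^{1/2}$ elements $v$. Let $v_{i+1}$ be one that is not forbidden, and set
$$E_{i+1}=E_i\cap(E_i-v_{i+1})\cap(E_i-2v_{i+1}).$$

**Choosing the $w_i$.** From now on the Bohr set $B=B^{(J)}$ stays fixed. Let $D=B_{1/(12d_J)}$ and $\beta_i=4\exp(-2^i\Lambda_J)$. Let $P_0$ be the intersection of $E_J$ with a translate of $B$, chosen so that $|P_0|\ge\beta_0|B|$.

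Suppose that $i<H$ and that $P_i\subseteq P_0$ has size at least $\beta_i|B|$. By (3.1), $|P_i+D|\le2|B|$. For independent uniform $u,u'\in D$, the Cauchy–Schwarz inequality gives
$$\mathbb E\,\big|(P_i+u)\cap(P_i+u')\big|\ge\frac{|P_i|^2}{|P_i+D|}\ge\frac{\beta_i}2|P_i|.$$
By (4.1) and (4.2), the difference $u-u'$ is forbidden with probability at most $(\log n)^2n^{-3/4}\le\beta_i/4$. So there is an element $w_{i+1}$, not forbidden, for which $P_{i+1}=P_i\cap(P_i-w_{i+1})$ satisfies
$$|P_{i+1}|\ge\frac{\beta_i}4|P_i|\ge\beta_{i+1}|B|.$$

At the end, $|P_H|\ge\beta_H|B|\ge n^{1/2}$ and
$$P_H+\sum_{i=1}^J\{0,v_i,2v_i\}+\sum_{i=1}^H\{0,w_i\}\subseteq S\qquad\text{in }G.\tag{4.3}$$

**Returning to the integers.** Represent the elements of $P_H\subseteq S$ in $[n]$, and represent each $v_i$ and $w_i$ in $(-p/2,p/2)$. If $y,y'\in[n]$, $|v|<p/2$ and $y+v\equiv y'\pmod p$, then $y+v=y'$. Adding one $v_i$ or $w_i$ at a time, we see that (4.3) also holds in $\mathbb Z$.

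**Forming the summands.** Deal the $2J+H$ terms
$$v_1,v_1,v_2,v_2,\dots,v_J,v_J,w_1,\dots,w_H$$
cyclically into $t-1$ classes. Since $t-1\ge2$, the two copies of each $v_i$ land in different classes. For $j<t$, let $A_j$ be the set of subset sums of class $j$, and let $A_t=P_H$. By (4.3), $A_1+\dots+A_t\subseteq S$.

Subset sums within a class are distinct, so for $j<t$,
$$|A_j|\ge2^{\lfloor(2J+H)/(t-1)\rfloor}\ge\tfrac12\big(2^{2J+H}\big)^{1/(t-1)}.$$
The maximality of $H$ and the inequality $4/3>3^{1/4}$ give
$$2^{2J+H}=(4/3)^J\cdot2^H3^J\ge3^{J/4}\cdot\frac{\log n}{8\ell}.$$
The choice of $J$ gives $3^J\ge\max\{1,\ c_0(\log n)^{1/12}/(3\ell)\}$. Since also $|A_t|\ge n^{1/2}$, the theorem follows. ∎

*Proof of Theorem 1.1.* For fixed $\delta$, Theorem 1.3 gives $\phi_t(\delta,n)\ge c_\delta(\log n)^{49/(48(t-1))}$ for some $c_\delta>0$. It remains to note that $49/48>1.02$. ∎

*Proof of Corollary 1.4.* Here $\ell=\Theta((\log n)^a)$, so all three lower bounds follow from Theorem 1.3. The upper bound in part 1 is Theorem 1.2 with $b=2$, because $(3t)^{1/(t-1)}\le3$.

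For part 2, fix an integer $b>1/a$ and let $q=2^{b-1}-1$. If $t\ge2q^2$, Theorem 1.2 gives
$$\phi_t(\delta,n)\le(3t\log n)^{2q^2/t}\le(\log n)^{4q^2/t}.$$
If $t<2q^2$, we use $\phi_t\le\phi_2$ together with the bound $\phi_2(\delta,n)=O(\log n/\log(1/\delta))$ of [7, Theorem 1.1]. That theorem concerns summands in $\mathbb N$, which changes $\phi_2$ by at most one. So $C=4q^2$ works in both cases. ∎

## 5. Concluding remarks

Some input of the strength of Roth's theorem is needed for Theorem 1.1. By Corollary 2.2 with $q=1$, beating (1.1) by an unbounded factor at density $\delta$ implies that every set of density $2\sqrt\delta$ contains a three-term progression.

We have not optimized the constants $1/12$ and $1.02$. Refinements of the Kelley–Meka argument, such as Raghavan's [17], should improve them. By Theorem 1.2, the exponent $1/12$ in Theorem 1.3 cannot be replaced by anything larger than $1/2$.

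At constant density, Theorem 1.1 and [7] leave the gap
$$(\log n)^{1.02/(t-1)}\le\phi_t(\delta,n)\le O_\delta(\log n).$$
For comparison, every subset of $\mathbb F_2^m$ of constant density contains an affine subspace of size $\Omega(m)$. It therefore contains $t$-fold sumsets with summands of logarithmic size for every $t$.

**Question 5.1.** *Is $\phi_t(\delta,n)=(\log n)^{1-o(1)}$ for all fixed $t\ge3$ and $0<\delta<1$?*

By Corollary 2.2, a positive answer would imply Szemerédi's theorem for progressions of every length. So would any lower bound, valid for all fixed $\delta$, whose exponent is $\omega(1/t)$ as $t\to\infty$.
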